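# The Morse index of higher-dimensional critical catenoids via Hardy's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smith, Stern, Tran and Zhou proved that the Morse index of the $n$-dimensional critical catenoid satisfies $\log \mathrm{MI}(n)\sim\sqrt n\log\sqrt n$. We give a short, self-contained proof. One change of variables and Hardy's inequality reduce the problem to the sign of a $2\times2$ determinant. The proof also gives a new term in the expansion:
$$\log \mathrm{MI}(n)=\sqrt n\log\sqrt n+\sqrt n-\tfrac12\log^2 n+O(\log n).$$

## 1. Introduction

For $n\ge2$, the critical catenoid $M_n$ is the piece of a suitably scaled $n$-dimensional catenoid that lies in the unit ball of $\mathbb R^{n+1}$ and meets the unit sphere orthogonally. Its Morse index $\mathrm{MI}(n)$ is the largest dimension of a subspace of $H^1(M_n)$ on which the second variation of volume,
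$$Q(\phi)=\int_{M_n}\big(|\nabla\phi|^2-|A|^2\phi^2\big)-\int_{\partial M_n}\phi^2,$$
is negative definite. Here $A$ is the shape operator.

The form $Q$ splits into *modes*. Each is labelled by the degree $m\ge0$ of a spherical harmonic and by a parity under reflection in the neck. Let $K(n)$ be the number of degrees whose even mode is unstable.

### Known results

Devyver [2], Smith and Zhou [3], and Tran [4] proved that $\mathrm{MI}(2)=4$. The main theorem of Smith, Stern, Tran and Zhou [1, Theorem I] is
$$\lim_{n\to\infty}\frac{\log \mathrm{MI}(n)}{\sqrt n\log\sqrt n}=1. \tag{1}$$
More precisely, they prove [1, Theorems 3.6.4 and 3.6.5]
$$K(n)=\sqrt n+O(\log n),\qquad \log \mathrm{MI}(n)=\sqrt n\log\sqrt n+\sqrt n+O(\log^2n). \tag{2}$$
They deduce this from estimates for the even and odd Steklov eigenvalues $\Lambda_0,\Lambda_1$ of the Jacobi operator, whose definition we recall in Section 5. By [1, Theorem III], there is $C>0$ such that, for $1\le m<n/(C\log n)$,
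$$\Lambda_0(n,m)=m-\frac nm+O\Big(\log n+\frac{m^2\log n}{n}\Big),\qquad \Lambda_1(n,m)=m+O\Big(\frac{m^2\log n}{n}\Big). \tag{3}$$
They also show that the Steklov index is $\mathrm{SI}(n)=\mathrm{MI}(n)-1$, so that it too satisfies (1) [1, Theorem II].

I know of no sharper estimates and no other proof. The proof in [1] lets the dimension vary continuously and derives uniform expansions of the profile curve. It then compares mode $m$ with mode $1$ of a catenoid of another, generally non-integer, dimension, and controls the difference with a Volterra series.

### What is new

The main contribution is a simpler proof of (1), given in Sections 2–4. It works in one dimension at a time, needs no approximation of Jacobi fields, and does not use Steklov eigenvalues. It yields more than (2).

**Theorem 1.** *As $n\to\infty$,*
$$K(n)=\sqrt n-\log n+O(1),$$
$$\log \mathrm{MI}(n)=\sqrt n\log\sqrt n+\sqrt n-\tfrac12\log^2n+O(\log n).$$
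*In particular, (1) and (2) hold.*

In Section 5 the same lemmas give the other theorems quoted above, with smaller errors than in (3) and on a larger range.

**Theorem 2.** *We have $\mathrm{SI}(n)=\mathrm{MI}(n)-1$. Uniformly for $1\le m\le n$,*
$$\Lambda_0(n,m)=m-\frac nm+2\log n+O\Big(1+\frac{\log n}{m}+\frac{m^2}{n}\Big),\qquad \Lambda_1(n,m)=m+O\Big(\frac{m^2}{n}\Big).$$

The separation of variables, the Jacobi fields coming from rigid motions and dilation, and the count of multiplicities all appear in [1]. We rederive what we need. Lemma 1 is an instance of the classical ground-state substitution and Liouville transformation. Ground-state identities [6, 7] and Hardy-type estimates [6] have also been used for two-dimensional catenoids in hyperbolic space. The new step is the reduction to affine test functions in a suitable coordinate.

Apart from calculus and Stirling's formula, we use only elementary Sturm–Liouville theory and the spectrum of $S^{n-1}$. The spherical harmonics of degree $m$ have eigenvalue and multiplicity
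$$\mu_m=m(m+n-2),\qquad d_m=\binom{n+m-1}{m}-\binom{n+m-3}{m-2},$$
where a binomial coefficient with negative lower entry is zero. All implied constants are absolute, and $n$ is taken large in asymptotic estimates.

## 2. A change of variables

Let $f$ be the even solution of $f''=(n-1)f^{2n-3}$ with $f(0)=1$. It satisfies
$$1+f'^2=f^{2n-2}.$$
The catenoid with neck radius $1$ is parametrised by $(x,f(x)\omega)$, with $\omega\in S^{n-1}$. Its metric is $f^{2n-2}dx^2+f^2g_{S^{n-1}}$, and its volume element is $f^{2n-2}\,dx\,d\omega$. Its principal curvatures are $f^{-n}$, with multiplicity $n-1$, and $-(n-1)f^{-n}$. Hence $|A|^2=n(n-1)f^{-2n}$.

The function $z=f-xf'$ is strictly decreasing for $x>0$. Let $W$ be its positive zero, and put
$$h=f(W)=Wf'(W),\qquad R=\sqrt{W^2+h^2}=Wh^{n-1}.$$
The piece $|x|\le W$ meets the sphere of radius $R$ orthogonally, and it is the dilate $R\,M_n$. We work on this piece. The dilation does not change the index, provided the boundary term of $Q$ is given the coefficient $1/R$.

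Let $Y$ be an $L^2$-normalised spherical harmonic of degree $m$, and let $u(x)$ be even or odd. Then $Q(uY)=2q_m(u)$, where
$$q_m(u)=\int_0^W\Big[u'^2+\big(\mu_mf^{2n-4}-n(n-1)f^{-2}\big)u^2\Big]dx-\frac{u(W)^2}{W}.$$
In the even mode, $u$ ranges over $H^1(0,W)$. In the odd mode, it is subject to $u(0)=0$. Orthogonal harmonics and opposite parities are orthogonal both for $Q$ and in $L^2$. So $\mathrm{MI}(n)$ is the sum of the indices of all modes, each counted $d_m$ times.

We use as coordinate the point at which the normal line meets the axis:
$$t=x+ff',\qquad \frac{dt}{dx}=1+f'^2+ff''=nf^{2n-2}.$$
It ranges over $[0,T]$, where
$$T=W+h^2/W=Wh^{2n-2}.$$
A dot denotes $d/dt$. Regard $V=f^{-2n}$ as a function of $t$, and define
$$E_\varepsilon(v)=\int_0^T\big(\dot v^2+\varepsilon Vv^2\big)\,dt-\frac{v(T)^2}{T},\qquad \varepsilon_m=\frac{\mu_m-\mu_1}{n^2}=\frac{(m-1)(m+n-1)}{n^2}.$$

**Lemma 1.** *If $u=f^{1-n}v(t)$, then $u(W)^2/W=v(T)^2/T$ and $q_m(u)=nE_{\varepsilon_m}(v)$.*

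*Proof.* The first identity follows from $T=Wh^{2n-2}$. The function $g=f^{1-n}$ satisfies
$$g''=\big(\mu_1f^{2n-4}-n(n-1)f^{-2}\big)g,\qquad g'(0)=0,\qquad Wg'(W)=(1-n)g(W).$$
Substituting $u'^2=g^2v'^2+(gg'v^2)'-gg''v^2$ into $q_m$ gives
$$q_m(u)=\int_0^W\Big[f^{2-2n}v'^2+(\mu_m-\mu_1)f^{-2}v^2\Big]dx-n\,\frac{u(W)^2}{W}.$$
Now use $dt=nf^{2n-2}dx$. ∎

The next lemma contains all the estimates on the catenoid that we need. Write
$$I_j=\int_0^Tt^jV\,dt,\qquad J=I_2/T.$$

**Lemma 2.** *We have $t^2V\le2$ and $T=\frac{2n}{\pi}+O(\log n)$. Moreover,*
$$I_0=\frac\pi2+O(1/n),\qquad I_1=\log n+O(1),\qquad J=1+O(1/n).$$
*In particular, both $TI_0$ and $I_0I_2$ equal $n+O(\log n)$.*

*Proof.* We have $\frac{d}{dt}f^{2n}=2ff'=2(t-x)$. Also $0\le x\le t/n$, because $dt/dx\ge n$. Integrating gives
$$1+\Big(1-\frac1n\Big)t^2\le \frac1V\le 1+t^2. \tag{4}$$
In particular, $t^2V\le2$.

The angle $\theta=\arctan f'$ satisfies $\theta'=(n-1)/f$. Since $1\le f\le h$, its final value $\Theta=\theta(W)<\pi/2$ satisfies
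$$(n-1)W/h\le\Theta\le(n-1)W. \tag{5}$$
The left inequality gives $\cot\Theta=W/h=O(1/n)$, so $\Theta=\pi/2+O(1/n)$. The right inequality then gives $1/W=O(n)$. Therefore $h^{2n-4}=h^{-2}+W^{-2}=O(n^2)$, and so $h=1+O(\frac{\log n}{n})$. Returning to (5), we find
$$W=\frac{\pi}{2n}\Big(1+O\Big(\frac{\log n}n\Big)\Big),\qquad T=W+\frac{h^2}W=\frac{2n}\pi+O(\log n).$$

Finally, (4) shows that, up to factors $1+O(1/n)$, the moments $I_0,I_1,I_2$ equal $\arctan T$, $\frac12\log(1+T^2)$ and $T-\arctan T$. ∎

## 3. Affine test functions suffice

The key point is that a function may be replaced by its chord, at the cost of increasing $1/\varepsilon$ by $8$.

**Lemma 3.** *Let $\varepsilon\ge0$ and $v\in H^1(0,T)$. Let $\ell$ be the affine function that agrees with $v$ at $0$ and $T$. Then*
$$E_\varepsilon(v)\ge E_{\varepsilon/(1+8\varepsilon)}(\ell).$$

*Proof.* The function $w=v-\ell$ vanishes at both endpoints, so $\int\dot v^2=\int\dot\ell^2+\int\dot w^2$. Hardy's inequality [5] and the bound $t^2V\le2$ give
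$$\int_0^T\dot w^2\ge\frac14\int_0^T\frac{w^2}{t^2}\ge\frac18\int_0^TVw^2.$$
(For the first inequality, expand $\int(\dot w-\frac{w}{2t})^2\ge0$ and integrate by parts when $w\in C_c^\infty(0,T)$, then use density.) Hence
$$E_\varepsilon(v)\ge\int_0^T\Big[\dot\ell^2+V\Big(\varepsilon v^2+\frac{w^2}8\Big)\Big]dt-\frac{\ell(T)^2}{T}.$$
To finish, observe that
$$\varepsilon v^2+\frac{w^2}8=\frac{\varepsilon}{1+8\varepsilon}\,\ell^2+\frac{(8\varepsilon v+w)^2}{8(1+8\varepsilon)}.\qquad ∎$$

Geometrically, $v=1$ and $v=t$ correspond to $u=f^{1-n}$ and $u=f^{1-n}(x+ff')$. These are the profiles of the Jacobi fields that translate and tilt the axis.

## 4. Proof of Theorem 1

### Step 1. The threshold for instability

For $r>0$,
$$rE_{1/r}(a+bt)=(I_0-r/T)\,a^2+2(I_1-r)\,ab+I_2\,b^2.$$
Since $I_2>0$, this form in $(a,b)$ is nonnegative exactly when its determinant is, that is, when
$$(r-I_1)^2+Jr\le I_0I_2.$$
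This inequality holds strictly at $r=0$, by Cauchy–Schwarz. For $r>0$ it is therefore equivalent to $r\le r_*$, where $r_*$ is the larger root. By Lemma 2,
$$r_*=I_1-\frac J2+\sqrt{I_0I_2-I_1J+\frac{J^2}4}=\sqrt n+\log n+O(1).$$

Let $m\ge2$. If $1/\varepsilon_m>r_*$, some affine function makes $E_{\varepsilon_m}$ negative. If $1/\varepsilon_m+8\le r_*$, then $E_{\varepsilon_m}\ge0$ on all of $H^1(0,T)$, by Lemma 3. Now
$$\frac1{\varepsilon_m}=\frac n{m-1}-\frac n{m+n-1}\in\Big(\frac n{m-1}-1,\ \frac n{m-1}\Big).$$
So, for large $n$, the even mode of degree $m$ is
$$\text{unstable if }\ m-1\le\frac n{r_*+1},\qquad\text{and stable if }\ m-1\ge\frac n{r_*-8}.$$
Both bounds equal $\sqrt n-\log n+O(1)$.

The even modes of degrees $0$ and $1$ are unstable, as $v=1$ shows. Since $\varepsilon_m$ increases with $m$, the unstable even modes are exactly those of degrees $0,1,\dots,k$, where
$$k=K(n)-1=\sqrt n-\log n+O(1). \tag{6}$$

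### Step 2. The contribution of each mode

We claim that, for all $n\ge2$,
$$v(T)=0\ \Longrightarrow\ E_{\varepsilon_m}(v)\ge0, \tag{7}$$
and that the inequality is strict for $v\ne0$, except in the even mode of degree $0$.

This is clear for $m\ge1$, since then $\varepsilon_m\ge0$. For $m=0$, we use the function $z=f-xf'$, which corresponds to dilation. It satisfies
$$\dot z=-\frac{n-1}{n}\,\frac xf,\qquad \ddot z=\varepsilon_0Vz,\qquad \dot z(0)=0,\qquad z|_{t=T}=0.$$
As $z>0$ on $[0,T)$, it is the first eigenfunction of $-d^2/dt^2+\varepsilon_0V$ with a Neumann condition at $0$ and a Dirichlet condition at $T$. The first eigenvalue is thus $0$, and it is simple. This proves (7), with equality only for multiples of $z$. Since $z(0)\ne0$, the claim follows.

By (7), each mode is nonnegative on a hyperplane, so it has index at most one.

In an odd mode $v(0)=0$, so Cauchy–Schwarz gives $v(T)^2\le T\int_0^T\dot v^2$. Hence the odd modes with $m\ge1$ are stable. The odd mode with $m=0$ is unstable, because $E_{\varepsilon_0}(t)=\varepsilon_0I_2<0$. Therefore
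$$\mathrm{MI}(n)=1+\sum_{m=0}^kd_m=1+\binom{n+k-1}{k}+\binom{n+k-2}{k-1}.$$

### Step 3. Stirling's formula

It follows that $\mathrm{MI}(n)$ is within a factor $3$ of
$$\binom{n+k-1}{k}=\frac{n^k}{k!}\prod_{j=0}^{k-1}\Big(1+\frac jn\Big).$$
The product lies between $1$ and $e^{k^2/n}=O(1)$. By Stirling's formula,
$$\log\mathrm{MI}(n)=F(k)+O(\log n),\qquad\text{where } F(s)=s\log(n/s)+s.$$
Since $F'(s)=\log(n/s)$ and $F''(s)=-1/s$, Taylor's formula and (6) give
$$F(k)=F(\sqrt n)+(k-\sqrt n)\log\sqrt n+o(1)=\sqrt n\log\sqrt n+\sqrt n-\tfrac12\log^2n+O(\log n).$$
This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Let $i=0$ denote even parity and $i=1$ odd parity, and let $(m,i)\ne(0,0)$. Let $u\neq0$ be the solution of parity $i$, unique up to scale, of the Jacobi equation
$$u''=\big(\mu_mf^{2n-4}-n(n-1)f^{-2}\big)u.$$
On $M_n$, the unit conormal derivative at $x=W$ is $Rh^{1-n}\partial_x=W\partial_x$. The Steklov eigenvalue of the mode is
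$$\Lambda_i(n,m)=\frac{Wu'(W)}{u(W)}.$$
As in [1], $\mathrm{SI}(n)$ counts those of these eigenvalues that are less than $1$, with multiplicity $d_m$. The even mode of degree $0$ is omitted, because its Jacobi field vanishes on the boundary.

### A variational formula

Integration by parts gives $q_m(u)=u(W)u'(W)-u(W)^2/W$. The strict form of (7) therefore shows that $u(W)\ne0$, so $\Lambda_i$ is well defined.

Every function in the same mode that vanishes at $W$ is $q_m$-orthogonal to $u$. By (7), $u$ thus minimises $q_m$ among functions in its mode with the same boundary value. Lemma 1 turns this into
$$\Lambda_i(n,m)=1+nT\min\big\{E_{\varepsilon_m}(v):\ v(T)=1,\ \text{and } v(0)=0\text{ if }i=1\big\}. \tag{8}$$
By (7) and (8), $\Lambda_i(n,m)<1$ exactly when the mode is unstable. Step 2 now gives $\mathrm{SI}(n)=\mathrm{MI}(n)-1$.

### The estimates

Let $1\le m\le n$. The minimum in (8) is at most the minimum of $E_{\varepsilon_m}$ over admissible affine functions. By Lemma 3, it is at least the corresponding minimum of $E_{\varepsilon_m/(1+8\varepsilon_m)}$. For an affine function $\ell$ with $\ell(0)=a$ and $\ell(T)=1$, direct expansion gives
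$$TE_\delta(\ell)=\delta J-2(1-\delta P)\,a+Da^2,$$
where
$$P=I_1-J,\qquad D=1+\delta\,(TI_0-2I_1+J).$$
We take $a=0$ if $i=1$, and minimise over $a$ if $i=0$. By continuity in $\delta$,
$$\Lambda_1=1+n\delta J,\qquad \Lambda_0=1+n\delta J-\frac{n(1-\delta P)^2}{D}, \tag{9}$$
each formula holding for some $\delta\in[\varepsilon_m/(1+8\varepsilon_m),\,\varepsilon_m]$.

Put $s=(m-1)/n<1$. Then $\varepsilon_m=s(1+s)$, so $s/(1+8s)\le\delta\le s(1+s)$. Hence
$$n\delta=m-1+O(m^2/n),\qquad \tfrac19(m-1)\le n\delta\le2(m-1).$$
By Lemma 2, $P=\log n+O(1)$ and $D=1+n\delta\big(1+O(\frac{\log n}n)\big)$. In particular, $D\ge m/10$ for large $n$. The terms of (9) are therefore
$$1+n\delta J=m+O\Big(\frac{m^2}n\Big),\qquad \frac nD=\frac nm+O\Big(1+\frac{\log n}m\Big),$$
$$\frac{n\delta P}{D}=\log n+O\Big(1+\frac{\log n}m\Big),\qquad \frac{n\delta^2P^2}{D}=O\Big(\frac{m\log^2n}{n}\Big)=O\Big(1+\frac{m^2}n\Big).$$
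The last bound uses $2m\log^2n\le m^2+\log^4n$. Substituting these into (9) proves Theorem 2. ∎
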